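\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Positive solutions of a nonlinear Schr\"odinger system:\\ the sharp coupling range and unequal frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We show that the system $-\Delta u_i+\lambda u_i=u_i^3-\beta u_i\sum_{j\neq i}u_j^2$, $u_1,\ldots,u_n\in H^1_0(\Omega)$, on a bounded smooth domain of $\IR^2$ or $\IR^3$, has positive solutions of arbitrarily large energy for every $\lambda\in\IR$ and every $\beta>1/(n-1)$. In the indefinite case this range is optimal. For two equations, on any planar domain and on ring-shaped domains of $\IR^3$, we also allow different frequencies $\lambda$ and $\mu$. The conclusion then holds for all $\beta>1$ if $|\lambda-\mu|$ is below a geometric constant, and for all $\lambda,\mu$ if $\beta>1$ is close to $1$.

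\section{Introduction}

This paper deals with the system
\begin{equation}\label{two}
-\Delta u+\lambda u=u^3-\beta uv^2,\qquad -\Delta v+\mu v=v^3-\beta vu^2,\qquad u,v\in H^1_0(\Omega),
\end{equation}
and with its symmetric version with $n\ge2$ components,
\begin{equation}\label{many}
-\Delta u_i+\lambda u_i=u_i^3-\beta u_i\sum_{j\neq i}u_j^2,\qquad u_i\in H^1_0(\Omega),\quad i=1,\ldots,n.
\end{equation}
Here $\Omega$ is a bounded smooth domain of $\IR^N$, $N\in\{2,3\}$. For $\beta>0$ these equations describe standing waves in a mixture of self-attracting Bose--Einstein condensates which repel one another. A solution is called positive if all its components are positive in $\Omega$. The energy of \eqref{many} is
$$
I(u)=\sum_i\int_\Omega\Big(\frac12|\nabla u_i|^2+\frac\lambda2u_i^2-\frac14u_i^4\Big)+\frac\beta2\sum_{i<j}\int_\Omega u_i^2u_j^2,
$$
and that of \eqref{two} is defined in the same way. We write $\lambda_1(\Omega)$ for the first Dirichlet eigenvalue of $-\Delta$.

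Consider first positive frequencies. Dancer, Wei and Weth \cite{DWW} proved that the positive solutions of \eqref{two} are a priori bounded when $\beta<1$, and that they form an unbounded set when $\beta\ge1$ and $\lambda=\mu$. Tian and Wang \cite{TW1} obtained infinitely many positive solutions of \eqref{many} for $\beta\ge1/(n-1)$. Both existence proofs use a Nehari manifold, and this tool is lost in the indefinite case $\lambda\le-\lambda_1(\Omega)$.

Noris and Ramos \cite{NR} treated that case for $n=2$, $N=3$. They found an unbounded sequence of positive solutions with $u\ne v$ when $\beta$ is large; their proof takes $\beta\ge26$. Later, infinitely many bifurcation points on the synchronized branch of the indefinite system were found in \cite{TW2} for $n=2$ and in \cite{BTW} for $n\ge3$. On a general domain, these bifurcation results do not give infinitely many solutions for a prescribed $\beta$. Our first theorem extends \cite[Theorem 1.1]{NR} to the whole range of couplings and to any number of components. It also locates the energy levels.

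\begin{thm}\label{A}
Let $n\ge2$, $\lambda\in\IR$ and $\beta>1/(n-1)$. There is $C>1$ such that, for every $E\ge C$, the system \eqref{many} has a positive solution $u$, whose components are not all equal, with $E\le I(u)\le CE$. In particular, such solutions form an unbounded set.
\end{thm}

Thus ``$\beta$ large'' can be replaced by $\beta>1$ in \cite[Theorem 1.1]{NR}. For $\lambda\le-\lambda_1(\Omega)$, the condition $\beta>1/(n-1)$ is necessary for the existence of even one positive solution with unequal components; see \cite{BTW} and Remark \ref{sharp}.

Two difficulties appear when $n\ge3$. There may be solutions of arbitrarily large energy with some zero components. We avoid them by adding a logarithmic term which sends such states to the level $-\infty$. Moreover, when $1/\beta$ is an integer the quartic part of $I$ has nonzero critical points, and energy bounds give no obvious control of Palais--Smale sequences. We deal with this by a second order deformation.

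The variational results quoted above rely on the invariance of the energy under permutations of the components, which fails for \eqref{two} if $\lambda\ne\mu$. Radial solutions of systems with unequal self-interactions were obtained in \cite{BDW}, and perturbations of the symmetric system were studied in \cite{LW}. To our knowledge, infinitely many positive solutions of \eqref{two} with fixed $\lambda\neq\mu$ have not been obtained on bounded domains without symmetry.

We call $\Omega\subset\IR^3$ a {\em ring} if it is generated by rotating a bounded smooth domain $D$ of a half-plane about the edge of that half-plane, and the distance $r$ to the axis satisfies $0<r_0\le r\le r_1$ on $D$. We then set $\cA(\Omega)=(r_1/r_0)|D|$. For a planar domain we set $D=\Omega$ and $\cA(\Omega)=|\Omega|$.

\begin{thm}\label{B}
There exist an absolute constant $\kappa_0>0$ and a function $\kappa:(1,\infty)\to[\kappa_0,\infty)$, with $\kappa(\beta)\to\infty$ as $\beta\to1$, having the following property. Let $\Omega$ be any bounded smooth domain of $\IR^2$, or a ring in $\IR^3$. If $\beta>1$ and $\lambda,\mu\in\IR$ satisfy
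$$
|\lambda-\mu|\,\cA(\Omega)<\kappa(\beta),
$$
then \eqref{two} has a sequence of positive solutions with $u\neq v$ whose energies and norms tend to infinity.
\end{thm}

So every $\beta>1$ is allowed when $|\lambda-\mu|\cA(\Omega)<\kappa_0$. For {\em arbitrary} $\lambda$ and $\mu$, the conclusion holds for all $\beta$ in some interval $(1,\beta_0)$. In particular, on these domains the threshold $\beta=1$ for the a priori bounds of \cite{DWW} is sharp for every pair of positive frequencies.

One would like to have this conclusion for all $\lambda,\mu$, all $\beta>1$ and all domains of $\IR^2$ or $\IR^3$. We do not prove that statement; see Remark \ref{open}.

Theorem \ref{A} is proved in Section \ref{S2}. Theorem \ref{B} is proved in Section \ref{S3} by perturbation from symmetry \cite{BB,St}, in the form due to Bolle \cite{Bo,BGT}. The main new ingredient there is a cancellation in $\int_\Omega(u^2-v^2)$ for positive solutions, which is established in Section \ref{S4}.

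\section{A penalized minimax principle}\label{S2}

We write $\|w\|^2=\int|\nabla w|^2$, $w^\pm=\max\{\pm w,0\}$, and $|w|_q$ for the $L^q$ norm. Our first lemma replaces the spectral projections used in \cite{NR} by nonlinear maps. It leads to the growth rate of minimax levels familiar from \cite{BL,Ta}. The thresholding idea comes from nonlinear approximation, cf.\ \cite{DKLT}.

\begin{lem}\label{width}
Let $D\subset\IR^N$ be a bounded smooth domain, $N\in\{2,3\}$. For every large $k$ there is a continuous map $\Pi_k:H^1_0(D;\IC)\to\IC^k$, real valued on real functions, such that $\Pi_k(e^{it}w)=e^{it}\Pi_k(w)$ for $t\in\IR$ and
$$
\Pi_k(w)=0\quad\Longrightarrow\quad |w|_4^4\le A_N|D|^{4/N-1}k^{-4/N}\|w\|^4 .
$$
The constant $A_N$ depends only on $N$.
\end{lem}

\noindent{\sc Proof.} Extend $w$ by zero. Let $h^N=4|D|/k$ and let $\cQ_0$ consist of the cubes of a grid of side $h$ which meet $D$. For large $k$ there are at most $k/2$ of them. Let $\cQ_j$ be the family of their dyadic subcubes of side $h_j=2^{-j}h$, and let $w_Q$ be the mean of $w$ on $Q$. For $Q\in\cQ_j$, $j\ge1$, with parent $Q^*$, put $a_Q=h_j^{N/2-1}(w_Q-w_{Q^*})$. By the Poincar\'e inequality,
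$$
\sum_{Q\in\cQ_j}|a_Q|^2\le C_0\|w\|^2,\qquad C_0=C_0(N).
$$
Set $b_Q=w_Q$ for $Q\in\cQ_0$, and
$$
b_Q=(|a_Q|-\varepsilon_j\|w\|)^+a_Q\quad\mbox{for }Q\in\cQ_j,\ j\ge1,\qquad\mbox{where }\varepsilon_j^2=6C_02^{j/2}/k.
$$
The number of nonzero $b_Q$ is at most $k/2+\sum_{j\ge1}2^{-j/2}k/6<k$. Enumerate all the cubes as $Q_1,Q_2,\ldots$ and define
$$
\Pi_k(w)=\sum_{\nu\ge1}2^{-\nu}b_{Q_\nu}\,(1,\nu^{-1},\ldots,\nu^{1-k}).
$$
The series converges uniformly on bounded sets, so $\Pi_k$ is continuous. The symmetry properties are clear.

Any $k$ of the vectors $(1,\nu^{-1},\ldots,\nu^{1-k})$ are linearly independent. Hence $\Pi_k(w)=0$ forces every $b_Q$ to vanish. In that case $w=\sum_{j\ge1}f_j$, where $f_j=\sum_{Q\in\cQ_j}(w_Q-w_{Q^*}){\bf 1}_Q$, and
$$
|f_j|_4^4=h_j^{4-N}\sum_{Q\in\cQ_j}|a_Q|^4\le C_0h_j^{4-N}\varepsilon_j^2\|w\|^4\le6C_0^2\,2^{-j/2}h^{4-N}k^{-1}\|w\|^4.
$$
Summing the fourth roots gives the estimate.\qed

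\medskip
Let now $\beta>1/(n-1)$. As in \cite{TW1,BTW}, we impose that some components coincide. Let $m$ be the least integer with $(m-1)\beta>1$, so that $2\le m\le n$. Write $m=pg$ with $p$ prime. Then $(g-1)\beta\le(m-2)\beta/2\le1/2$. We arrange the first $m$ components in $p$ groups of $g$ equal functions. This leaves $r=p+n-m$ unknowns $U_a$, with multiplicities $g_a=g$ for $a\le p$ and $g_a=1$ for $a>p$. For $y\in\IR^r$ let
$$
S(y)=\sum_ag_ay_a^2,\qquad P(y)=(1+\beta)\sum_ag_ay_a^4-\beta S(y)^2=\sum_{a,b}B_{ab}y_a^2y_b^2.
$$
Here $B_{aa}=g_a(1-(g_a-1)\beta)>0$, and $B_{ab}=-\beta g_ag_b<0$ for $a\ne b$. The system \eqref{many} becomes
\begin{equation}\label{red}
-\Delta U_a+\lambda U_a+\beta S(U)U_a=(1+\beta)U_a^3,\qquad a=1,\ldots,r.
\end{equation}
On $H=H^1_0(\Omega)^r$, with $\|U\|^2=\sum_ag_a\|U_a\|^2$, we define for $0<\tau\le1$
$$
J(U)=\frac12\|U\|^2+\frac\lambda2\int_\Omega S(U^+)-\frac14\int_\Omega P(U^+),\qquad J_\tau(U)=J(U)+\tau\sum_a\log|U_a^+|_4 .
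$$
For $U\ge0$, $J(U)$ is the energy of the corresponding $n$-tuple. The functional $J_\tau:H\to[-\infty,\infty)$ is continuous. It is finite and of class $C^1$ on the open set $\cO=\{U:U_a^+\ne0\ \forall a\}$. It is invariant under the cyclic shift
$$
\sigma U=(U_2,\ldots,U_p,U_1,U_{p+1},\ldots,U_r).
$$

We next build a minimax class; rotating bumps are used in a similar way in \cite{HLW}. Fix a large $k$. Let $M=(p-1)k+1$, let $\zeta=e^{2\pi i/p}$, and let $\Sigma$ be the unit sphere of $\IC^M$. In a fixed ball $B_0$ with $\overline{B_0}\subset\Omega$, choose disjoint balls $B_{2\varrho}(x^l)$, $l=1,\ldots,M$, with $\varrho=cM^{-1/N}$. Take $0\le\varphi\in C_c^\infty(B_{1/p}(0))$, $\varphi\ne0$, and regard $\IC$ as a plane in $\IR^N$. For $s\in\Sigma$ and $a\le p$, let $\phi_a(s)$ be the function
$$
\sum_{l:\,s_l\ne0}|s_l|\,\varphi\Big(\frac{x-x^l}{\varrho}-\zeta^a\frac{s_l}{|s_l|}\Big),
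$$
normalized in $L^4$. For $a>p$, let $\phi_a(s)=\phi_a\ge0$ be fixed test functions, normalized in $L^4$, with disjoint supports in $\Omega\setminus\overline{B_0}$. The $r$ functions $\phi_a(s)$ have disjoint supports and depend continuously on $s$.

Put $\gamma_0(s,t)=(t_a\phi_a(s))_a$ for $t\in[0,\infty)^r$. Then $\gamma_0(\zeta s,\sigma t)=\sigma\gamma_0(s,t)$. Since $B_{aa}>0$, we can fix $L>k$ such that $J(\gamma_0(s,t))\le-1$ whenever $\max_at_a=L$. Let
$$
T=[0,L]^r,\qquad X=\Sigma\times T,\qquad\partial X=\Sigma\times\partial T.
$$
From now on $\tau\le1/(r\log L)$, so that $J_\tau\circ\gamma_0\le0$ on $\partial X$. The group $\IZ_p$ acts freely on $X$ by $(s,t)\mapsto(\zeta s,\sigma t)$. We set
$$
\Gamma=\{\gamma\in C(X;H):\gamma\mbox{ is equivariant and }\gamma=\gamma_0\mbox{ on }\partial X\},\qquad c_\tau=\inf_{\gamma\in\Gamma}\max_XJ_\tau\circ\gamma .
$$

\begin{lem}\label{levels}
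There is $C_1$, independent of $k$ and $\tau$, such that $C_1^{-1}k^{4/N}\le c_\tau\le C_1k^{4/N}$ for all large $k$.
\end{lem}

\noindent{\sc Proof.} The functional $J$ is additive over disjoint supports. Each of the $pM$ small bumps in $\gamma_0$ contributes at most $\max_{t}(Ct^2\varrho^{N-2}-ct^4\varrho^N)\le C\varrho^{N-4}$. The other components contribute at most a constant, and the logarithmic term at most $1$. This gives the upper bound.

Let $1\le\rho<L$ and $\bar\rho=(\rho,\ldots,\rho,1,\ldots,1)\in\IR^r$, with $p$ entries equal to $\rho$. For $U\in H$ put $w_j=\sum_{a\le p}\zeta^{-aj}U_a^+$. We claim that, for every $\gamma\in\Gamma$, some $U\in\gamma(X)$ satisfies
\begin{equation}\label{link}
(|U_a^+|_4)_a=\bar\rho,\qquad\Pi_k(w_j)=0\quad\mbox{for }j=1,\ldots,p-1.
\end{equation}
The shift $\sigma$ multiplies $w_j$ by $\zeta^j$. For $U=\gamma(s,t)$, raise each coordinate of $\Pi_k(w_j)$ to a power $j'\ge1$ with $jj'\equiv1\pmod p$. These numbers form a vector $f(s,t)\in\IC^{M-1}\subset\IC^M$ with $f(\zeta s,\sigma t)=\zeta f(s,t)$. Let also $e(s,t)=(|U_a^+|_4)_a$, which equals $t$ on $\partial X$. On the product of the closed unit ball of $\IC^M$ with $T$, define
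$$
F(\xi s,t)=\big(\xi f(s,t),\ \xi e(s,t)+(1-\xi)t-\bar\rho\big)\in\IC^M\times\IR^r,\qquad0\le\xi\le1 .
$$
If the claim fails, $F$ has no zero on the boundary. Its degree is then $0$, because its range lies in a proper subspace. On the other hand, the degree of an equivariant map from an invariant bounded open subset of a representation of $\IZ_p$ into the same representation is congruent, modulo $p$, to the degree of its restriction to the fixed subspace (see \cite{KZ}). Here that restriction is $t\mapsto t-\bar\rho$, which has degree $1$. This contradiction proves the claim.

We have $P(1,\ldots,1,0,\ldots,0)=m(1-(m-1)\beta)<0$, with $p$ entries equal to $1$. By homogeneity and compactness, and since $B_{ab}<0$ for $a\ne b$,
$$
P(y)\le C\sum_{j=1}^{p-1}\Big|\sum_{a\le p}\zeta^{-aj}y_a\Big|^4-c\sum_{a\le p}y_a^4+\sum_{a>p}y_a^4 .
$$
Let $U$ satisfy \eqref{link}. Then $\sum_j\|w_j\|^2\le p\|U\|^2$, $|w_j|_4\le p\rho$, and the logarithmic term is nonnegative. Lemma \ref{width} gives
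$$
J_\tau(U)\ge\sum_j|w_j|_4^2\,(ck^{2/N}-C\rho^2)+c\rho^4-C\rho^2,
$$
with positive constants independent of $k$, $\tau$ and $\rho$. The lower bound follows by taking $\rho^2$ to be a small fixed multiple of $k^{2/N}$.\qed

\medskip
We keep $k$ fixed, and so large that $c_\tau\ge2$. The possible loss of compactness is described by the set
$$
\cK=\Big\{V\in H:\ V\ge0,\ \|V\|\le1,\ -\lambda\int_\Omega S(V)=1,\ \nabla P(V)=0\mbox{ a.e.}\Big\}.
$$
It is compact in $L^4$ and does not contain $0$. We consider the open sets
$$
\cR(R,\varepsilon)=\big\{U\in H:\ \|U\|>R,\ {\rm dist}_{L^4}(U^+/\|U\|,\cK)<\varepsilon\big\},
$$
which are empty if $\cK$ is empty.

\begin{lem}\label{PS}
Let $\tau_\nu\in(0,1]$ and $U^\nu\in\cO$. Assume that $J_{\tau_\nu}(U^\nu)$ is bounded and that $\|J'_{\tau_\nu}(U^\nu)\|^2\le\tau_\nu$. Then $|(U^\nu_a)^+|_4\ge c\sqrt{\tau_\nu}$ for every $a$. If moreover $\|U^\nu\|\to\infty$, then for any $R,\varepsilon>0$ we have $U^\nu\in\cR(R,\varepsilon)$ for large $\nu$.
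\end{lem}

\noindent{\sc Proof.} We omit the index $\nu$. Test the $a$-th component of $J_\tau'(U)$ with $U_a$ and discard the coupling terms, which are nonnegative. By Young's inequality,
\begin{equation}\label{test}
\|U_a\|^2+\tau\le C\big(|U_a^+|_4^2+|U_a^+|_4^4\big).
\end{equation}
This proves the first assertion. It also shows that the logarithmic term of $J_\tau$ is $O(\log(2+\|U\|))$. If $\|U\|\to\infty$, computing $4J_\tau(U)-J_\tau'(U)U$ therefore gives
$$
\|U\|^2+\lambda\int_\Omega S(U^+)=o(\|U\|^2).
$$
So every weak limit $V$ of $U^+/\|U\|$ satisfies $-\lambda\int_\Omega S(V)=1$. Now test the $a$-th component with $\psi U_a$, where $\psi\in C_c^\infty(\Omega)$. The logarithmic term contributes at most $|\psi|_\infty$. Dividing by $\|U\|^4$, we obtain $\int_\Omega\psi V_a\partial_aP(V)=0$. Since $y_a$ divides $\partial_aP(y)$, we conclude that $V\in\cK$. The convergence to $V$ is strong in $L^4$, and the lemma follows.\qed

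\medskip
In \cite{NR}, compactness is recovered from a bound on the Morse index. The next lemma applies the same principle directly to the maps of $\Gamma$, in the spirit of \cite{FG}.

\begin{lem}\label{avoid}
There exist $R,\varepsilon>0$, independent of $\tau$, such that for every $\eta\in(0,1/2)$ some $\tilde\gamma\in\Gamma$ satisfies
$$
\max_XJ_\tau\circ\tilde\gamma\le c_\tau+2\eta,\qquad J_\tau<c_\tau-1\ \mbox{ on }\ \tilde\gamma(X)\cap\cR(4R,\varepsilon).
$$
\end{lem}

\noindent{\sc Proof.} We may assume $\cK\neq\emptyset$. Let $d=\dim X$. For $s\in\Sigma$ and $y=(y_0,\ldots,y_d)\in\IR^{d+1}$, define functions of the first space variable $x_1$ by
$$
\psi_a=e_a\sum_{l=0}^dy_l(x_1)^l,\qquad e_a={\rm Re}\Big(\zeta^a\sum_{l=1}^Ms_le^{ilx_1}\Big)\ \ (a\le p),\qquad e_a=a\ \ (a>p).
$$
By analyticity, $\psi_a\ne\psi_b$ a.e.\ if $a\ne b$ and $y\ne0$. Also $\psi(\zeta s,y)=\sigma\psi(s,y)$. Write $U^{[h]}=((1+h\psi_a)U_a)_a$.

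Let $V\in\cK$. Then $V_a^2\sum_bB_{ab}V_b^2=0$ for each $a$. With $q_a=(1+h\psi_a)^2$, this gives $P(V^{[h]})=-\frac12\sum_{a\ne b}B_{ab}V_a^2V_b^2(q_a-q_b)^2$. Hence, for $y\ne0$,
$$
\frac{d^2}{dh^2}\Big|_{h=0}\int_\Omega P(V^{[h]})=4\beta\sum_{a\ne b}g_ag_b\int_\Omega V_a^2V_b^2(\psi_a-\psi_b)^2>0 .
$$
The inequality is strict because $B_{aa}>0$ forces at least two components of $V$ to be nonzero at almost every point where $V\ne0$.

By compactness there are $\varepsilon,h_0,c_0\in(0,1)$ such that $\frac{d^2}{dh^2}\int_\Omega P(V^{[h]})\ge8c_0$ whenever ${\rm dist}_{L^4}(V,\cK)<3\varepsilon$, $s\in\Sigma$, $|y|=1$ and $0\le h\le h_0$. For $|y|=1$ we have $\|U^{[h]}-U\|\le Ch\|U\|$. So we can decrease $h_0$ in such a way that $h_0|\psi_a|\le1/2$ and, for all $R>0$ and $0\le h\le h_0$,
\begin{equation}\label{back}
U^{[h]}\in\cR(4R,\varepsilon)\quad\Longrightarrow\quad U\in\cR(2R,2\varepsilon).
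\end{equation}
Now $(U^{[h]})^+=(U^+)^{[h]}$. The quadratic and logarithmic terms of $J_\tau(U^{[h]})$ have second derivatives in $h$ bounded by $C(1+\|U\|^2)$, uniformly in $\tau$. We can thus fix $R>\max_X\|\gamma_0\|$ so large that
\begin{equation}\label{conc}
\frac{d^2}{dh^2}J_\tau(U^{[h]})\le-\frac6{h_0^2}\qquad\mbox{for }U\in\cO\cap\cR(R,3\varepsilon),\ |y|=1,\ 0\le h\le h_0 .
\end{equation}

Take $\gamma\in\Gamma$ with $\max J_\tau\circ\gamma\le c_\tau+\eta$. The set $X'=\gamma^{-1}(\cO\cap\cR(R,3\varepsilon))$ is open, invariant and disjoint from $\partial X$. For $\xi=(s,t)\in X'$, the derivative of $J_\tau(\gamma(\xi)^{[h]})$ at $h=0$ has the form $Y(\xi)\cdot y$, where $Y:X'\to\IR^{d+1}$ is continuous and invariant. The quotient $X'/\IZ_p$ is a manifold of dimension $d$. By smooth approximation and Sard's theorem, there is a continuous, invariant, nowhere vanishing $\tilde Y$ with $|\tilde Y-Y|\le\eta$. We choose $y(\xi)=-\tilde Y(\xi)/|\tilde Y(\xi)|$, so that $Y\cdot y\le\eta$.

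Let $\chi:X\to[0,1]$ be continuous and invariant, with compact support in $X'$, and equal to $1$ on the compact set where $\gamma\in\overline{\cR(2R,2\varepsilon)}$ and $J_\tau\circ\gamma\ge0$. Put $\tilde\gamma(\xi)=\gamma(\xi)^{[h_0\chi(\xi)]}$ on $X'$ and $\tilde\gamma=\gamma$ elsewhere. Then $\tilde\gamma\in\Gamma$, and \eqref{conc} yields
$$
J_\tau\circ\tilde\gamma\le J_\tau\circ\gamma+\eta-3\chi^2 .
$$
If $\tilde\gamma(\xi)\in\cR(4R,\varepsilon)$, then by \eqref{back} either $\chi(\xi)=1$ or $J_\tau(\gamma(\xi))<0$. In both cases $J_\tau(\tilde\gamma(\xi))<c_\tau-1$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{A}.} The proof has four steps.

\noindent{\sc Step 1.} Fix $\tau$, and let $\gamma_\nu$ be given by Lemma \ref{avoid} with $\eta\to0$. There are $U^\nu\in\cO$ such that
$$
J_\tau(U^\nu)\to c_\tau,\qquad J'_\tau(U^\nu)\to0,\qquad{\rm dist}\big(U^\nu,\ \gamma_\nu(X)\cap\{J_\tau\ge c_\tau-1\}\big)\to0 .
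$$
Otherwise the equivariant quantitative deformation lemma \cite[Lemmas 2.3 and 3.1]{Wi} would push some $\gamma_\nu$ below the level $c_\tau$ within $\Gamma$. (That lemma is applied to $\vartheta\circ J_\tau\in C^1(H)$, where $\vartheta$ is smooth and nondecreasing, vanishes on $[-\infty,0]$, and is the identity on $[1,\infty)$.)

The points $U^\nu$ are at distance $o(1)$ from the complement of $\cR(4R,\varepsilon)$. By Lemma \ref{PS}, a subsequence with $\|U^\nu\|\to\infty$ would eventually lie in $\cR(5R,\varepsilon/2)$, which is impossible. So $(U^\nu)$ is bounded, and by the same lemma its weak limits belong to $\cO$. Since $H^1_0(\Omega)$ embeds compactly in $L^4$, a subsequence converges strongly to a critical point
$$
U^\tau\in\cO\setminus\cR(4R,\varepsilon),\qquad J_\tau(U^\tau)=c_\tau .
$$
Testing with negative parts shows that $U^\tau\ge0$. Thus
\begin{equation}\label{pen}
-\Delta U^\tau_a+\lambda U^\tau_a+\beta S(U^\tau)U^\tau_a+\frac{\tau\,(U_a^\tau)^3}{g_a|U_a^\tau|_4^4}=(1+\beta)(U^\tau_a)^3 .
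\end{equation}

\noindent{\sc Step 2.} Let $\tau\to0$. By Lemma \ref{PS} the family $U^\tau$ is bounded, so $U^\tau\rightharpoonup U\ge0$ along a sequence. If $U_a=0$, then $U^\tau_a\to0$ strongly by \eqref{test}. If $U_a\ne0$, the term containing the factor $\tau$ in \eqref{pen} tends to $0$ in $L^{4/3}$, and the convergence is again strong. Hence $U$ solves \eqref{red}. Since $c\sqrt\tau\le|U^\tau_a|_4\le C$, the logarithmic term of $J_\tau(U^\tau)$ tends to $0$. Therefore
\begin{equation}\label{window}
C_1^{-1}k^{4/N}\le J(U)\le C_1k^{4/N}.
\end{equation}

\noindent{\sc Step 3.} We show that no component of $U$ vanishes. By \eqref{window}, some $U_b$ is nonzero. Let $\Lambda$ be the first eigenvalue of $-\Delta+\lambda+\beta S(U)$, with eigenfunction $\psi>0$. From \eqref{red},
$$
\Lambda\int_\Omega U_b\psi=(1+\beta)\int_\Omega U_b^3\psi>0 .
$$
So the quadratic form of this operator is coercive on $H^1_0(\Omega)$. As $S(U^\tau)\to S(U)$ in $L^2$, we deduce from \eqref{pen} that, for small $\tau$ and every $a$,
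$$
c\|U_a^\tau\|^2\le\int_\Omega\big(|\nabla U_a^\tau|^2+(\lambda+\beta S(U^\tau))(U_a^\tau)^2\big)\le(1+\beta)|U_a^\tau|_4^4\le C\|U_a^\tau\|^4 .
$$
Since $U_a^\tau\ne0$, its norm stays away from zero. Hence $U_a\ne0$, and $U_a>0$ by the strong maximum principle.

\noindent{\sc Step 4.} We have found a positive solution $u$ of \eqref{many} with $I(u)=J(U)$. Its components are not all equal, for otherwise $4I(u)=n(1-(n-1)\beta)|u_1|_4^4<0$. Given a large $E$, we apply \eqref{window} with the least $k$ such that $C_1^{-1}k^{4/N}\ge E$. Finally, the identity $4I(u)=\sum_i(\|u_i\|^2+\lambda|u_i|_2^2)$ shows that the norms tend to infinity with $E$.\qed

\begin{rem}\label{sharp}{\rm
We recall why the range is sharp, cf.\ \cite{BTW}. Let $u$ be a positive solution of \eqref{many}. Each $u_i$ is a first eigenfunction, with eigenvalue $0$, of $-\Delta+\lambda-u_i^2+\beta\sum_{j\ne i}u_j^2$. Evaluate these $n$ quadratic forms at the first eigenfunction $\varphi_1$ of $-\Delta$ and add them:
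$$
n(\lambda_1(\Omega)+\lambda)\int_\Omega\varphi_1^2+((n-1)\beta-1)\sum_i\int_\Omega u_i^2\varphi_1^2\ge0 .
$$
If $\lambda\le-\lambda_1(\Omega)$ and $\beta\le1/(n-1)$, both must be equalities. Then each $u_i$ is a multiple of $\varphi_1$, and the equations give $u_1=\cdots=u_n$.}
\end{rem}

\section{Perturbation from symmetry}\label{S3}

In the rest of the paper $\beta>1$ and $\Omega$ is a planar domain or a ring. In the second case all functions are rotationally invariant; by symmetric criticality, critical points in this class solve the equations in $\Omega$. In view of Theorem \ref{A} we may assume $\lambda>\mu$. We put
$$
\ell=\frac{\lambda+\mu}2,\qquad f=\frac{\lambda-\mu}2,\qquad b=\frac{\beta-1}4,\qquad a=1+b,\qquad\delta=\frac ba .
$$
Now $H=H^1_0(\Omega)^2$, $U=(u,v)$, $\sigma U=(v,u)$ and $P(u,v)=u^4+v^4-2\beta u^2v^2$. For $\theta\in[0,1]$ let
$$
I_\theta(U)=\frac12\|U\|^2+\frac12\int_\Omega\big((\ell+\theta f)(u^+)^2+(\ell-\theta f)(v^+)^2\big)-\frac14\int_\Omega P(u^+,v^+).
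$$
The gradient of $I_\theta$ is locally Lipschitz. Its zeros are the nonnegative solutions of \eqref{two} with frequencies $\ell\pm\theta f$. The functional $I_0$ is $\sigma$-invariant, and $I_1$ corresponds to our problem. The following estimate will be proved in Section \ref{S4}.

\begin{prp}\label{key}
There is a function $\omega:(1,\infty)\to(0,4]$, independent of $\Omega$, $\lambda$ and $\mu$, such that $\omega(\beta)\to0$ as $\beta\to1$ and the following holds. For some $c_*=c_*(\Omega,\lambda,\mu,\beta)>0$, every critical point of $I_\theta$, $\theta\in[0,1]$, with $I_\theta(u,v)\ge c_*$ satisfies
$$
\Big|\int_\Omega(u^2-v^2)\Big|<4\omega(\beta)\sqrt{\delta\,|\Omega|\,I_\theta(u,v)} .
$$
\end{prp}

In other words, at such critical points
\begin{equation}\label{speed}
|\partial_\theta I_\theta|<2\alpha\sqrt{I_\theta},\qquad\mbox{where }\alpha:=f\,\omega(\beta)\sqrt{\delta|\Omega|}.
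\end{equation}

\begin{lem}\label{comp}
If $\theta_\nu\in[0,1]$, $I_{\theta_\nu}(U^\nu)$ is bounded and $\|\nabla I_{\theta_\nu}(U^\nu)\|=o(1+\|U^\nu\|)$, then $(U^\nu)$ has a convergent subsequence.
\end{lem}

\noindent{\sc Proof.} By the compact embedding in $L^4$, it suffices to prove boundedness. Suppose $\|U^\nu\|\to\infty$, and let $(\hat u,\hat v)$ be a weak limit of $(U^\nu)^+/\|U^\nu\|$. Computing $4I_{\theta_\nu}(U^\nu)-I'_{\theta_\nu}(U^\nu)U^\nu$ gives $\|U^\nu\|^2\le C|(U^\nu)^+|_2^2$ for large $\nu$, so $(\hat u,\hat v)\ne0$. Dividing the gradient by $\|U^\nu\|^3$ gives $\hat u(\hat u^2-\beta\hat v^2)=\hat v(\hat v^2-\beta\hat u^2)=0$ a.e. Since $\beta>1$, this forces $\hat u=\hat v=0$, a contradiction.\qed

\medskip
We use a variant of the minimax classes of \cite{NR}. Fix subspaces $E_1\subset E_2\subset\cdots$ of $H^1_0(\Omega)$ with $\dim E_k=k$, and let $\iota(y)=(y^+,y^-)$. Then $I_\theta(\iota(y))\to-\infty$ as $y\to\infty$ in $E_k$, uniformly in $\theta$. Let $\Gamma_k$ be the set of continuous maps $\gamma:E_k\to H$ which satisfy $\gamma(-y)=\sigma\gamma(y)$ and agree with $\iota$ outside a bounded set. Define
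$$
d_k=\inf_{\gamma\in\Gamma_k}\sup_{E_k}I_0\circ\gamma<\infty .
$$

\begin{lem}\label{growth}
We have $\displaystyle\liminf_{k\to\infty}\frac{\sqrt{d_k}}k\ge\frac{\sqrt{\delta|\Omega|}}{8\sqrt{A_2}\,\cA(\Omega)}$.
\end{lem}

\noindent{\sc Proof.} Apply Lemma \ref{width} to the planar domain $D$. With norms taken over $\Omega$, $\Pi_k(w)=0$ implies
\begin{equation}\label{w2}
|w|_4^4\le A_2\,\cA(\Omega)^2|\Omega|^{-1}k^{-2}\|w\|^4 .
\end{equation}
For a ring this follows because the volume element lies between $2\pi r_0$ and $2\pi r_1$ times the area element of $D$, and $|\Omega|\le2\pi r_1|D|$.

For real numbers $u,v$, let $z=u+v$ and $w=u-v$. Since $\delta\le\min\{b,1\}$,
$$
P(u,v)=z^2w^2-\frac b2(z^2-w^2)^2\le2z^2w^2-\frac\delta2z^4\le\frac4\delta w^4-\frac\delta4z^4 .
$$
We apply this to $(u^+,v^+)$ and use $|u^+-v^+|\le|u-v|$. The last term absorbs the term of $I_0$ containing $\ell$, and we get
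$$
I_0(u,v)\ge\frac14\|u-v\|^2-\frac1\delta|u-v|_4^4-C\qquad\forall(u,v)\in H .
$$
Let $\gamma=(\gamma_1,\gamma_2)\in\Gamma_{k+1}$ and $\rho>0$. The map $w=\gamma_1-\gamma_2$ is odd, and $\{y:\|w(y)\|<\rho\}$ is a bounded symmetric neighbourhood of $0$ in $E_{k+1}$. By the Borsuk--Ulam theorem, $\Pi_k\circ w$ vanishes somewhere on its boundary. Using \eqref{w2} and optimizing in $\rho$, we obtain
$$
d_{k+1}\ge\frac{\delta|\Omega|k^2}{64A_2\,\cA(\Omega)^2}-C,
$$
which proves the lemma.\qed

\medskip
The next lemma is Bolle's argument \cite{Bo,BGT}. We give the proof because the constant matters here.

\begin{lem}\label{gap}
If the critical values of $I_1$ are bounded above, then $\sqrt{d_{k+1}}\le\sqrt{d_k}+2\alpha$ for all large $k$.
\end{lem}

\noindent{\sc Proof.} Let $k$ be so large that $d_k$ exceeds $c_*$ and all critical values of $I_1$. Fix $m>\sqrt{d_k}$ and $\varepsilon>0$, and set
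$$
m_1(\theta)=m+\alpha\theta,\qquad m_2(\theta)=m+2\alpha+\varepsilon-\alpha\theta .
$$
Then $m_1<m_2$ on $[0,1]$. The vector field
$$
W_\theta(U)=\frac{(1+\|U\|)\,\nabla I_\theta(U)}{1+\|U\|+\|\nabla I_\theta(U)\|}
$$
is locally Lipschitz and has at most linear growth. We claim that, for some $K>0$,
\begin{equation}\label{K}
|\partial_\theta I_\theta|<2\alpha\sqrt{I_\theta}+K\langle\nabla I_\theta,W_\theta\rangle\qquad\mbox{wherever }m^2\le I_\theta\le m_2(0)^2 .
\end{equation}
Indeed, suppose this fails at $(\theta_\nu,U^\nu)$ with $K=\nu$. Since $|\partial_\theta I_\theta(U)|\le C\|U\|^2$, we get $\|\nabla I_{\theta_\nu}(U^\nu)\|=o(1+\|U^\nu\|)$. By Lemma \ref{comp}, a subsequence converges to a critical point which violates \eqref{speed}.

Choose a Lipschitz function $\chi:[0,1]\times\IR\to[-1,1]$ with $\chi(\theta,t)=0$ for $t\le0$, $\chi(\theta,m_1(\theta)^2)=-1$ and $\chi(\theta,m_2(\theta)^2)=1$. The equation
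$$
\frac{dU}{d\theta}=K\chi(\theta,I_\theta(U))\,W_\theta(U)
$$
defines a homeomorphism $\Phi:U(0)\mapsto U(1)$ of $H$. It fixes every point at which all the $I_\theta$ are nonpositive. By \eqref{K}, along a trajectory $I_\theta(U)-m_1(\theta)^2$ has negative derivative at its zeros, and $I_\theta(U)-m_2(\theta)^2$ has positive derivative at its zeros. Consequently
\begin{equation}\label{barrier}
\begin{aligned}
I_0(U)<m^2&\ \Longrightarrow\ I_1(\Phi(U))<(m+\alpha)^2,\\
I_1(\Phi(U))<(m+\alpha+\varepsilon)^2&\ \Longrightarrow\ I_0(U)<(m+2\alpha+\varepsilon)^2 .
\end{aligned}
\end{equation}

Take $\gamma\in\Gamma_k$ with $\sup I_0\circ\gamma<m^2$, and write $E_{k+1}=E_k\oplus\IR e$. Extend $\gamma$ to a half-space by
$$
\bar\gamma(y+te)=\iota(y+te)+(1-t)^+(\gamma(y)-\iota(y)),\qquad y\in E_k,\ t\ge0 .
$$
This map agrees with $\iota$ outside a bounded set, so $c:=\sup I_1\circ\Phi\circ\bar\gamma$ is finite. The functional $I_1$ satisfies the Palais--Smale condition and has no critical value above $d_k$. Its gradient flow therefore gives a continuous map $\Psi:H\to H$ which fixes $\{I_1\le(m+\alpha)^2\}$ pointwise and sends $\{I_1\le c\}$ into $\{I_1<(m+\alpha+\varepsilon)^2\}$.

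Let $\tilde\gamma=\Phi^{-1}\circ\Psi\circ\Phi\circ\bar\gamma$. It agrees with $\iota$ outside a bounded set. By \eqref{barrier}, $\tilde\gamma=\gamma$ on $E_k$ and $I_0\circ\tilde\gamma<(m+2\alpha+\varepsilon)^2$. The rule $\tilde\gamma(-y)=\sigma\tilde\gamma(y)$ extends it to an element of $\Gamma_{k+1}$ with the same bound. It remains to let $\varepsilon\to0$ and $m\to\sqrt{d_k}$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{B}.} Set
$$
\kappa(\beta)=\frac1{8\sqrt{A_2}\,\omega(\beta)},\qquad\kappa_0=\frac1{32\sqrt{A_2}} .
$$
If the critical values of $I_1$ were bounded above, Lemmas \ref{growth} and \ref{gap} would give
$$
\frac{\sqrt{\delta|\Omega|}}{8\sqrt{A_2}\,\cA(\Omega)}\le2\alpha=|\lambda-\mu|\,\omega(\beta)\sqrt{\delta|\Omega|},
$$
contrary to the hypothesis. So \eqref{two} has nonnegative solutions of arbitrarily large energy, and hence of arbitrarily large norm.

By the theorem of Gidas and Spruck \cite{GS}, the nonnegative solutions of $-\Delta u+\lambda u=u^3$ in $H^1_0(\Omega)$ are uniformly bounded, and the same holds with $\mu$ in place of $\lambda$. Thus at large energy both components are nonzero, and therefore positive. Finally, $u=v$ would give $4I_1(u,v)=\int_\Omega P(u,u)<0$.\qed

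\begin{rem}\label{open}{\rm
For a general domain of $\IR^3$, Lemma \ref{width} only gives $\sqrt{d_k}\ge ck^{2/3}$. This is compatible with a linear upper bound as in Lemma \ref{gap}, however small $|\lambda-\mu|$ is. In the plane both bounds are linear, which explains the condition in Theorem \ref{B}. We do not know whether that condition can be removed.}
\end{rem}

\section{A priori bounds via cancellation}\label{S4}

It remains to prove Proposition \ref{key}. Let $(u,v)$ be a critical point of $I_\theta$, and let $z=u+v$, $w=u-v$. These functions are smooth, $|w|\le z$, $u^2-v^2=zw$, and
\begin{equation}\label{zw}
-\Delta z+\ell z+\theta fw=z(aw^2-bz^2),\qquad-\Delta w+\ell w+\theta fz=w(az^2-bw^2).
\end{equation}
We first show that, for $\beta$ close to $1$, the two components are relatively close wherever they are large.

\begin{lem}\label{close}
There is a function $\varepsilon:(1,\infty)\to(0,1]$, independent of $\Omega$, $\lambda$ and $\mu$, such that $\varepsilon(\beta)\to0$ as $\beta\to1$ and the following holds. For every compact set $\Omega'\subset\Omega$ there is $K=K(\Omega',\Omega,\lambda,\mu,\beta)\ge1$ such that all critical points of all the $I_\theta$ satisfy
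$$
|w|\le\varepsilon(\beta)(z+K)\qquad\mbox{in }\Omega' .
$$
\end{lem}

\noindent{\sc Proof.} The value $\varepsilon(\beta)=1$ is always admissible. So if the lemma fails, there are $\varepsilon\in(0,1)$, a sequence $\beta_\nu\to1$ and, for each $\nu$, data $\Omega,\lambda,\mu,\Omega'$ for which $\max_{\Omega'}(|w|-\varepsilon z)$ is not bounded above over the critical points. We regard $z$ and $w$ as functions on the planar domain $D$, and $\Omega'$ as a subset of $D$. For a ring, the Laplacian in \eqref{zw} is then the planar one plus $r^{-1}\partial_r$.

We select blow-up points by a doubling argument, cf.\ \cite{PQS}. Let $G=|w|+|\nabla z|^{1/2}$. For fixed $\nu$, take $d>0$ with $2d<{\rm dist}(\Omega',\partial D)$. Choose a solution and a point $x_\nu\in\Omega'$ at which $|w|-\varepsilon z$ is large. Let $y_\nu$ maximize $(2d-|x-x_\nu|)G(x)$ on the compact set $\overline{B_{2d}(x_\nu)}\cap\{G\ge\varepsilon z\}$. Put $M_\nu=G(y_\nu)$ and $2\rho_\nu=2d-|y_\nu-x_\nu|$. Then
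$$
M_\nu\ge G(x_\nu),\qquad\rho_\nu M_\nu\ge d\,G(x_\nu),\qquad G\le\max\{2M_\nu,\varepsilon z\}\ \mbox{ in }B_{\rho_\nu}(y_\nu).
$$
Define $(z_\nu,w_\nu)(x)=M_\nu^{-1}(z,w)(y_\nu+x/M_\nu)$. Since $G(x_\nu)$ can be taken as large as we wish, we may assume that $\rho_\nu M_\nu\ge\nu$. We may also assume that the coefficients of the linear terms of order zero and one in the rescaled form of \eqref{zw} are at most $1/\nu$ in absolute value. We have
\begin{equation}\label{norm}
|w_\nu(0)|+|\nabla z_\nu(0)|^{1/2}=1,\qquad z_\nu(0)\le1/\varepsilon,\qquad|\nabla z_\nu|\le4(1+z_\nu^2)\ \mbox{ in }B_\nu(0).
\end{equation}

The functions $\arctan z_\nu$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly to $\arctan z_\infty$, where $z_\infty:\IR^2\to[0,\infty]$ is continuous. On the open set $\{z_\infty<\infty\}$, which contains $0$, the functions $z_\nu$ and $w_\nu$ are locally bounded. By elliptic estimates we may assume that they converge there in $C^1_{\rm loc}$. As $\beta_\nu\to1$, the limits satisfy
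$$
-\Delta z_\infty=z_\infty w_\infty^2\ge0,\qquad|w_\infty|\le z_\infty\qquad\mbox{in }\{z_\infty<\infty\}.
$$
It follows that $\min\{z_\infty,2/\varepsilon\}$ is bounded and superharmonic in the whole plane, and is therefore constant. Since $z_\infty(0)\le1/\varepsilon$, the function $z_\infty$ is a finite constant. Then $z_\infty w_\infty^2=0$, so $w_\infty=0$. This contradicts the first relation in \eqref{norm}.\qed

\medskip
\noindent{\bf Proof of Proposition \ref{key}.} Write $\varepsilon=\varepsilon(\beta)$ and define
$$
\omega=\omega(\beta)=\delta^{-1}\min\{1,3\varepsilon b\}.
$$
If $b\le1/3$, then $\omega\le3\varepsilon(1+b)\le4\varepsilon$. If $b\ge1/3$, then $\omega\le(1+b)/b\le4$. So $\omega$ has the required properties. Below, $C$ and the constants implied by $O(\cdot)$ do not depend on $\theta$ or on the solution.

\noindent{\sc Step 1.} Multiply the two equations in \eqref{zw} by $z$ and $w$ respectively, and integrate. Using $|w|\le z$ and $a-b=1$, we find
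$$
b|z|_4^4\le a\int_\Omega z^2w^2+C|z|_2^2,\qquad\int_\Omega z^2w^2\le\|w\|^2+C|z|_2^2 .
$$
At a critical point we also have $4I_\theta\ge\|U\|^2-C|z|_2^2\ge\frac12\|w\|^2-C|z|_2^2$. Hence $\delta|z|_4^4\le8I_\theta+C|z|_4^2$. For $I_\theta\ge0$ this gives
\begin{equation}\label{L4}
|z|_4^2\le\sqrt{8I_\theta/\delta}+C .
\end{equation}

\noindent{\sc Step 2.} Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $|1-\eta^2|_2\le\frac14\omega\delta|\Omega|^{1/2}$. Let $K$ be given by Lemma \ref{close} for $\Omega'={\rm supp}\,\eta$, and put
$$
Z=z+K,\qquad q=\nabla\log Z,\qquad\varphi=w/Z .
$$
Then $|\varphi|\le\varepsilon$ on $\Omega'$. Since $z^2(1-z/Z)\le Kz$, the first equation in \eqref{zw} gives
$$
-\Delta\log Z=|q|^2-\frac{\Delta z}Z=|q|^2+aw^2-bz^2+O(1+z).
$$
Multiply by $\eta^2$ and integrate by parts twice. As $0\le\log Z\le Z$, we obtain
\begin{equation}\label{log}
\int_\Omega\eta^2(|q|^2+w^2)\le b|z|_2^2+C(1+|z|_1).
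\end{equation}

\noindent{\sc Step 3.} We have $\nabla\varphi+2\varphi q=\nabla w/Z+w\nabla z/Z^2$. Using both equations in \eqref{zw}, and again $a-b=1$,
\begin{align*}
-{\rm div}(\nabla\varphi+2\varphi q)&=-\frac{\Delta w}Z-\varphi\frac{\Delta z}Z+2\varphi|q|^2\\
&=\varphi(az^2-bw^2)+\varphi(aw^2-bz^2)+2\varphi|q|^2+O(1+z)\\
&=zw+\varphi(w^2+2|q|^2)+O(1+z).
\end{align*}
The integral of the left hand side against $\eta^2$ is $-\int_\Omega\varphi\Delta(\eta^2)+4\int_\Omega\varphi\eta\,q\cdot\nabla\eta$. Its absolute value is at most $C+\varepsilon\int_\Omega\eta^2|q|^2$. Together with \eqref{log}, this yields
$$
\Big|\int_\Omega\eta^2zw\Big|\le\varepsilon\int_\Omega\eta^2(w^2+3|q|^2)+C(1+|z|_1)\le3\varepsilon b|z|_2^2+C(1+|z|_1).
$$
Since $|zw|\le z^2$, the factor $3\varepsilon b$ can be replaced by $\min\{1,3\varepsilon b\}=\omega\delta$.

\noindent{\sc Step 4.} We have $|z|_2^2\le|\Omega|^{1/2}|z|_4^2$ and $|\int_\Omega(1-\eta^2)zw|\le|1-\eta^2|_2|z|_4^2$. By Step 3 and \eqref{L4},
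$$
\Big|\int_\Omega zw\Big|\le\frac54\omega\delta|\Omega|^{1/2}|z|_4^2+C(1+|z|_4)\le\frac{5\sqrt8}4\,\omega\sqrt{\delta|\Omega|I_\theta}+C(1+I_\theta^{1/4}).
$$
Since $5\sqrt8/4<4$, the proposition follows by taking $c_*$ large.\qed

\begin{thebibliography}{99}

\bibitem{BB} A. Bahri, H. Berestycki, A perturbation method in critical point theory and applications, Trans. Amer. Math. Soc. 267 (1981), 1--32.

\bibitem{BL} A. Bahri, P.-L. Lions, Morse index of some min-max critical points. I. Application to multiplicity results, Comm. Pure Appl. Math. 41 (1988), 1027--1037.

\bibitem{BDW} T. Bartsch, E.N. Dancer, Z.-Q. Wang, A Liouville theorem, a-priori bounds, and bifurcating branches of positive solutions for a nonlinear elliptic system, Calc. Var. Partial Differential Equations 37 (2010), 345--361.

\bibitem{BTW} T. Bartsch, R. Tian, Z.-Q. Wang, Bifurcations for a coupled Schr\"odinger system with multiple components, arXiv:1408.4613.

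\bibitem{Bo} P. Bolle, On the Bolza problem, J. Differential Equations 152 (1999), 274--288.

\bibitem{BGT} P. Bolle, N. Ghoussoub, H. Tehrani, The multiplicity of solutions in non-homogeneous boundary value problems, Manuscripta Math. 101 (2000), 325--350.

\bibitem{DWW} E.N. Dancer, J. Wei, T. Weth, A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 953--969.

\bibitem{DKLT} R. DeVore, G. Kyriazis, D. Leviatan, V. Tikhomirov, Wavelet compression and nonlinear $n$-widths, Adv. Comput. Math. 1 (1993), 197--214.

\bibitem{FG} G. Fang, N. Ghoussoub, Morse-type information on Palais--Smale sequences obtained by min-max principles, Comm. Pure Appl. Math. 47 (1994), 1595--1653.

\bibitem{GS} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.

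\bibitem{HLW} X. Huang, H. Li, Z.-Q. Wang, Multiple non-radial solutions for coupled Schr\"odinger equations, arXiv:2309.05168.

\bibitem{KZ} M.A. Krasnosel'ski\u{\i}, P.P. Zabre\u{\i}ko, Geometrical Methods of Nonlinear Analysis, Springer, 1984.

\bibitem{LW} H. Li, Z.-Q. Wang, Multiple positive solutions for coupled Schr\"odinger equations with perturbations, Commun. Pure Appl. Anal. 20 (2021).

\bibitem{NR} B. Noris, M. Ramos, Existence and bounds of positive solutions for a nonlinear Schr\"odinger system, Proc. Amer. Math. Soc. 138 (2010), 1681--1692; arXiv:0912.0150.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.

\bibitem{St} M. Struwe, Infinitely many critical points for functionals which are not even and applications to superlinear boundary value problems, Manuscripta Math. 32 (1980), 335--364.

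\bibitem{Ta} K. Tanaka, Morse indices at critical points related to the symmetric mountain pass theorem and applications, Comm. Partial Differential Equations 14 (1989), 99--128.

\bibitem{TW1} R. Tian, Z.-Q. Wang, Multiple solitary wave solutions of nonlinear Schr\"odinger systems, Topol. Methods Nonlinear Anal. 37 (2011), 203--223.

\bibitem{TW2} R. Tian, Z.-Q. Wang, Bifurcation results on positive solutions of an indefinite nonlinear elliptic system, Discrete Contin. Dyn. Syst. 33 (2013), 335--344; Part II, Adv. Nonlinear Stud. 13 (2013).

\bibitem{Wi} M. Willem, Minimax Theorems, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
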